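\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\eps}{\epsilon}
\newcommand{\pt}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Dt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\ls}{\lesssim}
\newcommand{\la}[1]{\langle #1\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
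\newtheorem{remark}[lem]{Remark}

\begin{document}
\title{Sharp Diffusion Limit of the Vlasov-Poisson-Boltzmann System\\ with Large Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We justify the incompressible Navier-Stokes-Poisson-Fourier limit of the one-species Vlasov-Poisson-Boltzmann system in $\R^3$ for ill-prepared fluctuations of arbitrary size, for hard spheres and cutoff hard potentials. For small Knudsen number $\eps$, the kinetic solution exists on every compact interval on which the fluid solution is regular, and it is global if the fluid solution is global. In $L^\infty$ it equals the fluid solution plus an explicit damped Klein-Gordon wave, up to a collisional layer and an error $O(\eps(1+t)^{-1})$, with no logarithmic loss. We also prove lower bounds. In particular, for regular data with nonzero total charge, the distance to the fluid solution is comparable to $\eps/(\eps+t)$ at all times.
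\end{abstract}

\tableofcontents

\section{Introduction}

A dilute gas of charged particles of one species, moving in a uniform neutralizing background, is governed by the Vlasov-Poisson-Boltzmann (VPB) system. In the diffusive scaling, with Knudsen number $\eps\in(0,1)$, it reads
\begin{equation}\label{F}
\pt_tF_\eps+\frac1\eps v\cdot\nabla_xF_\eps+\frac1\eps\nabla_x\Phi_\eps\cdot\nabla_vF_\eps=\frac1{\eps^2}Q(F_\eps,F_\eps),\qquad \Delta_x\Phi_\eps=\int_{\R^3}F_\eps\,dv-1,
\end{equation}
where $x,v\in\R^3$. The collision operator is
\[
Q(f,g)=\frac12\int_{\R^3}\int_{\mathbb S^2}|v-v_*|^\gamma b(\cos\theta)\,(f'_*g'+f'g'_*-f_*g-fg_*)\,d\omega\,dv_*.
\]
Here $f',f'_*,f_*$ are the values of $f$ at $v'=v-[(v-v_*)\cdot\omega]\omega$, $v'_*=v+v_*-v'$ and $v_*$, and $\cos\theta=|(v-v_*)\cdot\omega|/|v-v_*|$. We assume $0\le\gamma\le1$ and $0<b(\cos\theta)\le C\cos\theta$ almost everywhere. This covers hard spheres and hard potentials with angular cutoff.

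For fixed $\eps$, renormalized solutions were constructed in \cite{Mischler}, and global classical solutions near a Maxwellian and their decay were studied in \cite{Guo02,DS,DYZ}. The compressible Euler-Poisson limit was proved in \cite{GJ}. Incompressible limits of VPB systems were obtained by uniform energy estimates in \cite{GJL,JZ,WZL,XZL}, for small fluctuations.

The work closest to ours is that of Li, Yang and Zhong \cite{LYZ}. They used spectral analysis to estimate the convergence rate and the initial layer for \eqref{F}. Suppose that the initial fluctuation is small in a weighted $H^6$ space and in $L^2_v(L^1_x)$, and that the initial field is small in $L^p$ for some $p\in(1,2)$. Their Theorem 1.2 bounds the $L^\infty$ error by a constant times
\begin{equation}\label{old}
r(\eps)(1+t)^{-\frac12}+\Big(1+\frac t\eps\Big)^{-\beta},\qquad \beta=\min\Big\{1,\frac3p-\frac32\Big\},
\end{equation}
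where $r(\eps)=\eps^\beta$ if $\beta<1$ and $r(\eps)=\eps|\ln\eps|^2$ if $\beta=1$. For well-prepared data their bound is $\eps(1+t)^{-3/4}$. The method has since been applied to the one-species Vlasov-Maxwell-Boltzmann system \cite{CYZ} and to the modified VPB system \cite{LZ}. These results also require small data, and for ill-prepared data they contain the factors $|\ln\eps|^4$ and $|\ln\eps|^2$ respectively.

For the Boltzmann equation without a field, the Navier-Stokes limit goes back to \cite{BGL,BU}; see \cite{GS} for renormalized solutions. Gallagher and Tristani \cite{GT} removed the smallness assumption for strong solutions, and bounded the kinetic lifespan from below by the fluid lifespan; see also \cite{GL,CGT}. Their approach rests on semigroup estimates and a fixed point argument. It does not apply directly to \eqref{F}, because the force term loses a derivative and a weight in $v$. We know of no large-data result of this kind for \eqref{F}, and of no lower bound for the error. This paper provides both, and improves \eqref{old} to the optimal rate.

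Let $M=(2\pi)^{-3/2}e^{-|v|^2/2}$, and write $F_\eps=M+\eps\sqrt Mf_\eps$, $\Phi_\eps=\eps\phi_\eps$ and $E_\eps=\nabla_x\phi_\eps$. Then \eqref{F} becomes
\begin{equation}\label{VPB}
\left\{\begin{aligned}
&\pt_tf_\eps+\frac1\eps v\cdot\nabla_xf_\eps-\frac1\eps E_\eps\cdot v\sqrt M-\frac1{\eps^2}Lf_\eps=G(f_\eps)+\frac1\eps\Gamma(f_\eps,f_\eps),\\
&\Delta_x\phi_\eps=(f_\eps,\sqrt M),\qquad f_\eps(0)=f_0.
\end{aligned}\right.
\end{equation}
The datum $f_0$ is real and independent of $\eps$, $(\cdot,\cdot)$ is the inner product of $L^2_v$, and
\[
G(h)=E_\eps\cdot\Big(\frac v2-\nabla_v\Big)h,\quad \Gamma(h_1,h_2)=\frac{Q(\sqrt Mh_1,\sqrt Mh_2)}{\sqrt M},\quad Lh=2\Gamma(\sqrt M,h).
\]
We have $L=K-\nu$, where $K$ is compact and $\nu(v)\sim(1+|v|)^\gamma$. The null space $N_0$ of $L$ is spanned by $\chi_0=\sqrt M$, the components of $v\chi_0$, and $\chi_4=(|v|^2-3)\chi_0/\sqrt6$. Let $P_0$ be the orthogonal projection onto $N_0$, let $P_1=I-P_0$, and write $P_0f_0=n_0\chi_0+m_0\cdot v\chi_0+q_0\chi_4$. Set
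\[
c_0=\sqrt{\tfrac23},\quad \sA=P_1(v\otimes v\chi_0),\quad \sB=P_1(v\chi_4),\quad \kappa_0=-(L^{-1}\sA_{12},\sA_{12}),\quad\kappa_1=-(L^{-1}\sB_1,\sB_1).
\]

The limit is $u=\bar n\chi_0+\bar m\cdot v\chi_0+\bar q\chi_4$, where $(\bar n,\bar m,\bar q,\bar\phi)$ solves the incompressible Navier-Stokes-Poisson-Fourier (NSPF) system
\begin{equation}\label{NSPF}
\left\{\begin{aligned}
&\dv\bar m=0,\qquad \bar n+c_0\bar q=\bar\phi,\qquad\Delta\bar\phi=\bar n,\\
&\pt_t\bar m-\kappa_0\Delta\bar m+\nabla p=\bar n\nabla\bar\phi-\dv(\bar m\otimes\bar m),\\
&\pt_t(\bar q-c_0\bar n)-\kappa_1\Delta\bar q=c_0\bar m\cdot\nabla\bar\phi-\tfrac53\dv(\bar q\bar m),\\
&\bar m(0)=\PP m_0,\qquad(\bar q-c_0\bar n)(0)=q_0-c_0n_0.
\end{aligned}\right.
\end{equation}
Here $\PP$ is the Leray projection. We denote by $T^*\in(0,\infty]$ the lifespan of its $H^4$ solution; see Lemma \ref{limit}.

To describe the initial layer, we introduce the Fourier multipliers
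\[
\Lambda=|\xi|,\quad\eta=\sqrt{1+\tfrac53|\xi|^2},\quad b_0=\kappa_1\frac{|\xi|^2(1+|\xi|^2)}{\eta^2},\quad b_1=\frac23\kappa_0|\xi|^2+\kappa_1\frac{|\xi|^4}{3\eta^2},
\]
and define
\begin{gather}
z_0=\Lambda\eta^{-1}(n_0+c_0q_0-\Delta^{-1}n_0)+i\Lambda^{-1}\dv m_0,\qquad z^{osc}=e^{(i\eta/\eps-b_1)t}z_0,\label{z0}\\
u^{osc}_\eps=(\Lambda\eta^{-1}\operatorname{Re}z^{osc})(\chi_0+c_0\chi_4)-(\Lambda^{-1}\nabla\operatorname{Im}z^{osc})\cdot v\chi_0.\notag
\end{gather}
This is the oscillating part considered in \cite{LYZ}, written in other variables. The datum is \emph{well prepared} if $P_1f_0=0$ and $z_0=0$.

\medskip
\noindent\textbf{Notations:} The operators $\nabla$, $\dv$, $\Delta$ and $\pt^\alpha$ act in $x$, and $\pt^\alpha_\beta=\pt_x^\alpha\pt_v^\beta$. We write $\|\cdot\|_r$ for the norm of $L^r_x$ or $L^r_x(L^2_v)$, and $\|\cdot\|=\|\cdot\|_2$, $\|h\|_\nu=\|\nu^{1/2}h\|$. The space $H^s_x$ involves only $x$-derivatives, while $H^4_{x,v}=H^4(\R^6)$. The error is measured in the norm of \cite{LYZ},
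\[
\|f\|_{L^\infty_P}=\|f\|_\infty+\|\nabla\Delta^{-1}(f,\chi_0)\|_\infty.
\]
We put $\la t=1+t$. The constants $C,c>0$, and those implicit in $\ls$, do not depend on $\eps$ or $t$.

\medskip
Our main results are the following.

\begin{thm}\label{thm1}
Let $f_0\in H^4_{x,v}\cap L^2_v(L^1_x)$ be of any size. Let $0<T<T^*$, or let $T=\infty$ if $T^*=\infty$. There exist $\eps_0,C,d>0$ such that, for $0<\eps\le\eps_0$, the system \eqref{VPB} has a unique solution on $[0,T)$ in the class of Lemma \ref{local}. For $0\le t<T$ it satisfies
\begin{gather}
\|f_\eps(t)\|_{H^4_{x,v}}+\|\nabla\phi_\eps(t)\|_{H^4_x}\le C(1+t)^{-\frac14},\label{main0}\\
\|f_\eps(t)-u(t)-u^{osc}_\eps(t)\|_{L^\infty_P}\le C\Big(\frac{\eps}{1+t}+\|P_1f_0\|_{H^4_{x,v}}\,e^{-dt/\eps^2}\Big).\label{main1}
\end{gather}
The constants depend only on the collision kernel, on the norm of $f_0$, and on $\int_0^T\|u\|_{L^\infty_P}^2dt$, which is finite.
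\end{thm}

\begin{thm}\label{thm2}
In the setting of Theorem \ref{thm1}, put $e_\eps(t)=\|f_\eps(t)-u(t)\|_{L^\infty_P}$. For $0\le t<T$ the following hold, with $C$ depending also on the additional norms involved.
\begin{enumerate}
\item[\rm(1)] In all cases $e_\eps(t)\le C(1+t/\eps)^{-3/4}$, and $e_\eps(t)\le C\eps/t$ for $t\ge1$.
\item[\rm(2)] If $(n_0,m_0,q_0)$ belongs to $W^{2,1}$ or to $H^7$, then $e_\eps(t)\le C(1+t/\eps)^{-1}$.
\item[\rm(3)] If $(n_0,m_0,q_0)\in W^{3,1}$ and $n_0=\dv j_0$ with $j_0\in L^1$, then
\[
e_\eps(t)\le C\Big(\eps(1+t)^{-1}+(1+t/\eps)^{-3/2}\Big).
\]
\item[\rm(4)] If $f_0$ is well prepared, then $e_\eps(t)\le C\eps(1+t)^{-1}$.
\end{enumerate}
\end{thm}

The condition $n_0=\dv j_0$ holds, for instance, when $\int n_0\,dx=0$ and $|x|n_0\in L^1$. The next theorem shows that the bound in (2) and the exponent $3/2$ in (3) cannot be improved.

\begin{thm}\label{thm3}
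In the setting of Theorem \ref{thm1}, there are $c,\eps_1>0$, depending on $f_0$ and $T$, such that the following hold for $0<\eps\le\eps_1$ and $0\le t<T$.
\begin{enumerate}
\item[\rm(1)] If $\int n_0\,dx\ne0$, then $e_\eps(t)\ge c(1+t/\eps)^{-1}$.
\item[\rm(2)] If $z_0\neq0$ and $t\le1$, then $e_\eps(t)\ge c(1+t/\eps)^{-3/2}-C\eps$.
\end{enumerate}
\end{thm}

\begin{remark}
The hypotheses of \cite[Theorem 1.2]{LYZ} imply those of Theorem \ref{thm1} with $T=\infty$. We use four derivatives instead of six, no velocity weight, no $L^p$ condition on the field, and no smallness. The extra regularity in Theorem \ref{thm2} is used only to estimate the explicit wave $u_\eps^{osc}$. A stronger condition, $f_0\in L^2_v(W^{4,1}_x)$, enters the proof of \eqref{old} through \cite[Lemma 3.6]{LYZ}, although it is not listed in that theorem. For nonzero total charge, \eqref{old} is available only with $p>3/2$, hence with $\beta<1/2$, while the true exponent is $1$. An expansion like \eqref{main1}, for small data and with remainder $\eps(1+t)^{-1/2}$, is stated in \cite[Remark 1.4]{LYZ}. Unlike \cite{LYZ}, we treat only small $\eps$.
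\end{remark}

\begin{remark}
We do not claim that $T^*=\infty$ for all data. It holds if $\bar V_0=(\PP m_0,q_0-c_0n_0)$ has $\|\bar V_0\|\|\nabla\bar V_0\|$ small, by Lemma \ref{limit}. It also holds if $\PP m_0=0$ and $q_0-c_0n_0$ is radial and of any size, since then $\bar n\nabla\bar\phi$ is a gradient and $\bar m\equiv0$. In both cases $z_0$ and $P_1f_0$ are arbitrary.
\end{remark}

The proof does not use the spectral theory of the linearized kinetic operator. We first derive an energy inequality whose growth is governed by $\int\|P_0f_\eps\|^2_{L^\infty_P}dt$ and two similar integrals, rather than by the size of the solution. For this we conjugate by $e^{-\eps\phi_\eps/2}$, an idea of Guo \cite{Guo12}, and we eliminate $E_\eps$ from the Joule term through the momentum equation, as in \cite[Section 4]{LYZ}. Decay follows from Fourier splitting \cite{Schonbek} and a hierarchy of energies as in \cite{GW}. Dispersion then shows that these integrals stay bounded for small $\eps$; compare \cite{DG,GT}. The logarithm in \eqref{old} comes from estimating products of the wave and the fluid solution in absolute value. These products oscillate, so we integrate them by parts in time, as is customary in fast singular limits \cite{Schochet}.

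Section \ref{s2} studies the linear fluid modes and the limit system. Section \ref{s3} contains the uniform energy and decay estimates. Section \ref{s4} derives the fluid approximation of the kinetic solution, and Section \ref{s5} proves the three theorems.

\section{Analysis of the fluid modes}\label{s2}

By a \emph{multiplier} we mean an operator $a=a(D)$, possibly matrix valued, with $|\pt_\xi^\alpha a(\xi)|\le C_\alpha|\xi|^{-|\alpha|}$ for all $\alpha$. We write $\dot\Delta_j$ for the Littlewood-Paley blocks and $\Pi=\sum_{j\le0}\dot\Delta_j$.

Let $U=(n,m,q,E)$ be real, with $E=\nabla\phi$ and $\Delta\phi=n$. Define the slow variable $V$ and the fast variable $z$ by
\[
V=(\PP m,\sigma),\quad\sigma=q-c_0n,\qquad z=z_1+iz_2=\Lambda\eta^{-1}(n+c_0q-\phi)+i\Lambda^{-1}\dv m.
\]
Solving for $U$ gives $U=S+W$, where
\begin{equation}\label{SW}
\begin{aligned}
S&=(n^s,m^s,q^s,E^s)=\big(\Delta\phi^s,\ \PP m,\ (1-\Delta)\eta^{-2}\sigma,\ \nabla\phi^s\big),\qquad\phi^s=c_0\eta^{-2}\sigma,\\
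W&=(n^w,m^w,q^w,E^w)=\big(\Lambda\eta^{-1}z_1,\ -\Lambda^{-1}\nabla z_2,\ c_0\Lambda\eta^{-1}z_1,\ -\Lambda^{-1}\eta^{-1}\nabla z_1\big).
\end{aligned}
\end{equation}
Since $-\Lambda\phi=\Lambda^{-1}\dv E$, the maps $U\mapsto(V,z_1,z_2)$ and $(V,z_1,z_2)\mapsto(S,W)$ are multipliers. The kernel of $\eta^{-2}$ and its gradient are integrable. Hence $V\mapsto(S,\phi^s)$ is bounded on $L^r$ for all $1\le r\le\infty$. We denote by $W^{osc}$ the vector $W$ associated with $z^{osc}$. It consists of the moments and the field of $u^{osc}_\eps$.

\begin{lem}\label{diag}
Suppose that
\begin{equation}\label{mom}
\eps\pt_tn+\dv m=0,\qquad\eps\pt_tm+\nabla(n+c_0q)-E=J_1,\qquad\eps\pt_tq+c_0\dv m=J_2.
\end{equation}
Then
\begin{equation}\label{crude}
\eps\pt_tV=(\PP J_1,J_2),\qquad\eps\pt_tz-i\eta z=J_z:=c_0\Lambda\eta^{-1}J_2+i\Lambda^{-1}\dv J_1.
\end{equation}
Suppose moreover that
\begin{equation}\label{H}
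J_1=\eps\Big(\kappa_0\big(\Delta m+\tfrac13\nabla\dv m\big)+H_1\Big),\qquad J_2=\eps(\kappa_1\Delta q+H_2).
\end{equation}
Then, with $\cB=\operatorname{diag}(\kappa_0\Lambda^2,b_0)$, $z^*=z_1-iz_2$ and fixed multipliers $a_1,a_2,a_3$,
\begin{align}
\pt_tV+\cB V&=(\PP H_1,H_2)+\Lambda^2a_1z_1,\label{Veq}\\
\pt_tz-(i\eta/\eps-b_1)z&=c_0\Lambda\eta^{-1}H_2+i\Lambda^{-1}\dv H_1+\Lambda^2(a_2z^*+a_3\sigma).\label{zeq}
\end{align}
\end{lem}

\begin{proof}
By \eqref{mom}, $\eps\pt_t(n+c_0q-\phi)=-\eta^2\Lambda^{-1}z_2+c_0J_2$ and $\eps\pt_tz_2=\eta z_1+\Lambda^{-1}\dv J_1$. This gives \eqref{crude}. Now insert \eqref{H} and $q=(1-\Delta)\eta^{-2}\sigma+c_0\Lambda\eta^{-1}z_1$. The dissipative term in the equation for $\sigma$ is $-b_0\sigma-c_0\kappa_1\Lambda^3\eta^{-1}z_1$. In the equation for $z$ it is
\[
-\tfrac23\kappa_1\Lambda^4\eta^{-2}z_1-\tfrac43i\kappa_0\Lambda^2z_2-c_0\Lambda\eta^{-1}b_0\sigma,
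\]
and the coefficient of $z$ in this expression is $-b_1$.
\end{proof}

The constraints in \eqref{NSPF} say that the fast variable of $\bar U=(\bar n,\bar m,\bar q,\nabla\bar\phi)$ vanishes. Since $\bar n\nabla\bar\phi=\dv(\nabla\bar\phi\otimes\nabla\bar\phi)-\frac12\nabla|\nabla\bar\phi|^2$, the system \eqref{NSPF} is equivalent to
\begin{equation}\label{Vbar}
\pt_t\bar V+\cB\bar V=\DD\cN(\bar V),\qquad\bar V(0)=(\PP m_0,q_0-c_0n_0),
\end{equation}
where $\DD(X,Y)=(\PP\dv X,\dv Y)$ and
\[
\cN(V)=\Big(E^s\otimes E^s-m^s\otimes m^s,\ \big(c_0\phi^s-\tfrac53q^s\big)m^s\Big).
\]

\begin{lem}\label{limit}
If $\bar V(0)\in H^4$, then \eqref{Vbar} has a unique maximal solution in $C([0,T^*);H^4)$. It satisfies $\|\bar U(t)\|\le\|\bar U(0)\|$, and $\int_0^T\|\bar U\|_\infty^2dt<\infty$ for every $T$ allowed in Theorem \ref{thm1}. If $\|\bar V(0)\|\|\nabla\bar V(0)\|$ is below a fixed constant, then $T^*=\infty$.
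\end{lem}

\begin{proof}
Since $b_0\sim|\xi|^2$ and $H^4$ is an algebra, Picard iteration gives a unique maximal solution. It satisfies $\Dt\|\bar V\|_{H^4}^2\ls\|\bar V\|_\infty^2\|\bar V\|_{H^4}^2$. Test the evolution equations in \eqref{NSPF} with $\bar m$ and $\bar q$. The nonlinear terms add up to $\int(\bar n+c_0\bar q)\,\bar m\cdot\nabla\bar\phi=\int\bar\phi\,\bar m\cdot\nabla\bar\phi=0$. Therefore
\[
\tfrac12\Dt\|\bar U\|^2+\kappa_0\|\nabla\bar m\|^2+\kappa_1\|\nabla\bar q\|^2=0,
\]
and $\nabla\bar V\in L^2(0,T^*;L^2)$. Next,
\[
\Dt\|\nabla\bar V\|^2+c\|\nabla^2\bar V\|^2\ls\|\bar V\|_3\|\nabla\bar V\|_6\|\nabla^2\bar V\|\ls\big(\|\bar V(0)\|\|\nabla\bar V\|\big)^{1/2}\|\nabla^2\bar V\|^2.
\]
If $\|\bar V(0)\|\|\nabla\bar V(t_0)\|$ is small for some $t_0$, it follows that $\nabla^2\bar V\in L^2(t_0,T^*;L^2)$. Then $\|\bar V\|_\infty^2\ls\|\nabla\bar V\|\|\nabla^2\bar V\|$ is integrable on $(t_0,T^*)$, and $T^*=\infty$. Conversely, if $T^*=\infty$, such a $t_0$ exists because $\nabla\bar V\in L^2(0,\infty;L^2)$.
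\end{proof}

Each symbol $b_*\in\{\kappa_0|\xi|^2,b_0,b_1\}$ satisfies $|\pt_\xi^\alpha e^{-b_*t}|\ls|\xi|^{-|\alpha|}e^{-c|\xi|^2t}$. Hence $\|ae^{-b_*t}\dot\Delta_jh\|_r\ls e^{-c4^jt}\|\dot\Delta_jh\|_r$ for every multiplier $a$. Summing over $j$ and using Bernstein's inequality, we get
\begin{equation}\label{heat}
\|e^{-t\cB}\DD h\|_\infty\ls t^{-\frac12-\frac3{2r}}\|h\|_r\quad(1\le r\le\infty),\qquad\|e^{-t\cB}\DD h\|_\infty\ls\sum_j2^j\|\dot\Delta_jh\|_\infty.
\end{equation}

\begin{lem}\label{disp}
Let $a$ be a multiplier, $\mathcal T(t)=ae^{(i\eta/\eps-b_1)t}$ and $\tau=t/\eps$. Then
\begin{gather}
\|\mathcal T(t)\Pi h\|_\infty\ls\la\tau^{-3/2}\|h\|_1,\qquad\|\mathcal T(t)\Lambda^{-1}\Pi h\|_\infty\ls\la\tau^{-1}\|h\|_1,\label{low}\\
\|\mathcal T(t)\dot\Delta_jh\|_\infty\ls e^{-c4^jt}\min\big\{2^{3j/2}\|\dot\Delta_jh\|,\ 2^{5j/2}\tau^{-3/2}\|\dot\Delta_jh\|_1\big\},\quad j\ge1,\label{high}\\
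\|\mathcal T(t)h\|_\infty\ls\la\tau^{-3/2}\big(\|h\|_{W^{3,1}}+\|h\|_{H^2}\big).\label{all}
\end{gather}
\end{lem}

\begin{proof}
Let $j\le0$, and let $k_j$ be the kernel of $\mathcal T(t)\dot\Delta_j$. After the substitution $\xi=2^j\xi'$, its phase is $\tau+2^jx\cdot\xi'+4^j\tau\,\eta_j(\xi')$, where $\eta_j(\xi')=4^{-j}(\eta(2^j\xi')-1)$. On $|\xi'|\sim1$ and uniformly in $j$, the function $\eta_j$ is smooth, its Hessian is positive definite, and $|\nabla\eta_j|\sim1$. The amplitude is smooth uniformly in $j$ and $t$. Stationary phase gives $|k_j(x)|\ls2^{3j}\la{4^j\tau}^{-3/2}$. Integration by parts gives $|k_j(x)|\ls2^{3j}\la{4^j\tau}^{-2}$ unless $|x|\sim2^j\tau$. For each $x$ this excludes only boundedly many $j$, so $\sum_{j\le0}|k_j(x)|\ls\la\tau^{-3/2}$. With the extra factor $\Lambda^{-1}$, we use $\sum_{j\le0}4^j\la{4^j\tau}^{-3/2}\ls\la\tau^{-1}$. This proves \eqref{low}.

The bound \eqref{high} follows from Bernstein's inequality and the Klein-Gordon estimate $\|e^{i\tau\eta}\dot\Delta_jh\|_\infty\ls2^{5j/2}\tau^{-3/2}\|\dot\Delta_jh\|_1$ for $j\ge1$; see \cite{GPW}. Summation gives \eqref{all}.
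\end{proof}

\begin{lem}\label{wave}
Let $(n_0,m_0,q_0)\in H^4\cap L^1$ and $\tau=t/\eps$. Then
\[
\|W^{osc}\|_\infty\ls\la\tau^{-3/4},\qquad\|W^{osc}\|_6\ls\la\tau^{-2/3},\qquad\|W^{osc}\|_\infty\ls\la\tau^{-1}\ \text{ for }t\ge\tfrac12.
\]
The last bound holds for all $t\ge0$ under the assumption of Theorem \ref{thm2}(2). Under the assumption of Theorem \ref{thm2}(3), $\|W^{osc}\|_\infty\ls\la\tau^{-3/2}$.
\end{lem}

\begin{proof}
The function $z_0$ is the sum of $\Lambda^{-1}\eta^{-1}n_0$ and a multiplier applied to $(n_0,m_0,q_0)$. By \eqref{low}, $\|\Pi W^{osc}\|_\infty\ls\la\tau^{-1}$. The exponent improves to $3/2$ if $n_0=\dv j_0$ with $j_0\in L^1$. For data in $H^s\cap W^{k,1}$ and $j\ge1$, \eqref{high} gives
\[
\|\dot\Delta_jW^{osc}\|_\infty\ls e^{-c4^jt}\min\big\{2^{(3/2-s)j},\ 2^{(5/2-k)j}\tau^{-3/2}\big\}.
\]
The sum over $j\ge1$ is $O(\la\tau^{-3/2})$ if $t\ge\frac12$ or $k=3$. For $k\le2$ it is $O(\la\tau^{-\beta})$ with $\beta=\frac{3(2s-3)}{4(s+1-k)}$. For $(s,k)=(4,0),(4,2),(7,0)$ this exponent is $\frac34,\frac54,\frac{33}{32}$ respectively. This proves the $L^\infty$ bounds.

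For the $L^6$ bound we use $\|h\|_6\le\|h\|^{1/3}\|h\|_\infty^{2/3}$. It gives $\|\Pi W^{osc}\|_6\ls\la\tau^{-2/3}$. For $j\ge1$ we have $\|\dot\Delta_jW^{osc}\|\ls2^{-4j}$ and $\|\dot\Delta_jW^{osc}\|_\infty\ls2^{5j/6}\la\tau^{-1}$. Hence $\|\dot\Delta_jW^{osc}\|_6\ls2^{-7j/9}\la\tau^{-2/3}$, which is summable.
\end{proof}

We now describe the source terms whose effect is $O(\eps\la t^{-1})$. Fix $d>0$, to be chosen in Lemma \ref{decay}, and set
\[
[Z]_s=\la t^{3/4}\|Z(t)\|+\la t^{5/4}\|\nabla Z(t)\|_{H^{s-1}_x},\qquad\vartheta(t)=\eps+e^{-dt/\eps^2}.
\]
Let $\zeta$ be $0$ or $i\eta/\eps$. We call $R$ \emph{$\zeta$-negligible} if
\[
R=\Lambda Z+\eps(\pt_t-\zeta)\Lambda Y\qquad\text{with}\quad[Z]_2\ls\vartheta,\quad[Y]_3\ls1.
\]
This property is preserved by multipliers. In particular, $\Lambda$ may be replaced by any derivative $\pt_{x_j}$.

\begin{lem}\label{negl}
If $R$ is $\zeta$-negligible and $b_*\in\{\kappa_0|\xi|^2,b_0,b_1\}$, then
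\[
\Big\|\int_0^te^{(\zeta-b_*)(t-s)}\hat R(s)\,ds\Big\|_{L^1_\xi}\ls\eps\la t^{-1}.
\]
\end{lem}

\begin{proof}
Integrate by parts in $s$. The boundary terms $\eps|\xi|\hat Y(t)$ and $\eps e^{(\zeta-b_*)t}|\xi|\hat Y(0)$ are $O(\eps\la t^{-5/4})$ in $L^1_\xi$. In the integral, $R$ is replaced by $\Lambda(Z-\eps b_*Y)$, and $[\eps b_*Y]_1\ls\eps$. By the Cauchy-Schwarz inequality,
\[
\big\|e^{-c|\xi|^2r}|\xi|\hat h\big\|_{L^1_\xi}\ls\min\big\{r^{-5/4}\|h\|,\ r^{-3/4}\|\nabla h\|,\ r^{-1/4}\|\nabla h\|_{H^1}\big\}.
\]
For $t\le1$ we apply the third bound to $Z$ and the second to $\eps b_*Y$. The result is $O(\eps)$, because $\int_0^t(t-s)^{-1/4}e^{-ds/\eps^2}ds\ls\eps^{3/2}$. For $t\ge1$ we apply the first bound on $[0,t/2]$ and the second on $[t/2,t]$, where $\vartheta\ls\eps$. This gives
\[
t^{-5/4}\int_0^{t/2}\vartheta(s)\la s^{-3/4}ds+\eps t^{-5/4}\int_{t/2}^t(t-s)^{-3/4}ds\ls\eps t^{-1}.\qedhere
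\]
\end{proof}

\section{Uniform energy and decay estimates}\label{s3}

We use the following known properties of the collision operators; see \cite{Guo02,Guo06,DYZ} and \cite[Section 4]{LYZ}. For $1\le j\le4$, $|\beta|\le4$ and $k\in\{\frac12,1\}$, with norms taken in $L^2_v$,
\begin{gather}
-(Lh,h)\ge\mu\|P_1h\|_\nu^2,\qquad-\sum_{|\beta|=j}(\pt_\beta Lh,\pt_\beta h)\ge\frac12\sum_{|\beta|=j}\|\pt_\beta h\|_\nu^2-C\sum_{|\beta|<j}\|\pt_\beta h\|^2,\label{coer}\\
\|\nu^{-k}\pt_\beta\Gamma(h_1,h_2)\|\ls\sum_{\beta_1+\beta_2\le\beta}\Big(\|\nu^{1-k}\pt_{\beta_1}h_1\|\|\pt_{\beta_2}h_2\|+\|\pt_{\beta_1}h_1\|\|\nu^{1-k}\pt_{\beta_2}h_2\|\Big),\label{Gam}
\end{gather}
where $\mu>0$. Moreover, $\Gamma$ takes values in $N_0^\perp$, $K$ is bounded on $H^4_v$, the derivatives of $\nu$ are bounded, and $L^{-1}\sA$ and $L^{-1}\sB$ belong to $L^2_v$ with any polynomial weight.

From now on we drop the index $\eps$. We write $P_0f=n\chi_0+m\cdot v\chi_0+q\chi_4$ and $U=(n,m,q,E)$. Since
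\begin{equation}\label{PG}
P_0G(h)=(h,\chi_0)\,E\cdot v\chi_0+c_0E\cdot(h,v\chi_0)\,\chi_4,
\end{equation}
the moments satisfy \eqref{mom} with
\begin{equation}\label{J}
J_1=\eps nE-\dv(P_1f,\sA),\qquad J_2=\eps c_0m\cdot E-\dv(P_1f,\sB).
\end{equation}
We also have $\eps\pt_tE=-(I-\PP)m$. Set
\[
\psi=\eps\pt_t\phi=-\Delta^{-1}\dv m,\qquad\varrho=e^{-\eps\phi/2},\qquad g=\varrho P_1f.
\]
The identity $\varrho\,(\eps^{-1}v\cdot\nabla-\frac12v\cdot E)h=\eps^{-1}v\cdot\nabla(\varrho h)$ removes the unbounded factor $v$ from $G$. Thus $\check f=\varrho f$ solves
\begin{equation}\label{check}
\pt_t\check f+\frac1\eps v\cdot\nabla\check f+E\cdot\nabla_v\check f-\frac1{\eps^2}L\check f=\frac\varrho\eps E\cdot v\chi_0-\frac12\psi\check f+\frac\varrho\eps\Gamma(f,f).
\end{equation}

Define $|h|_k^2=\sum\|\pt^\alpha_\beta h\|^2$ and $|h|_{k,\nu}^2=\sum\|\pt^\alpha_\beta h\|_\nu^2$, where the sums run over $|\alpha|\ge k$ and $|\alpha|+|\beta|\le4$. For functions of $x$ alone, only $\beta=0$ occurs. For $k=0,1,2$, put
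\begin{gather*}
\cE_k=|U|_k^2+|g|_k^2,\qquad\cD_k=|U|_{k+1}^2+\eps^{-2}|g|_{k,\nu}^2,\\
\lambda=\|U\|_\infty^2+\|\phi\|_\infty^6+\|\psi\|_\infty^6,\qquad\Xi=\lambda+\eps^2\cD_0,\qquad\cS_k=\Xi\,\cE_k+\eps^2\cE_0\cD_k.
\end{gather*}
Throughout this section we assume
\begin{equation}\label{stand}
\eps\le\delta_0,\qquad\eps^2\cE_0\le\delta_0,
\end{equation}
where $\delta_0$ is small and depends only on the collision kernel. Then $\eps(\|U\|_\infty+\|\phi\|_\infty+\|\psi\|_\infty)\le1$. Splitting the kernel of $\Delta^{-1}\dv$ at a suitable radius gives
\begin{equation}\label{pot}
\|\Delta^{-1}\dv w\|_\infty\ls\|w\|^{2/3}\|w\|_\infty^{1/3}.
\end{equation}

We need three product rules. The first is the Gagliardo-Nirenberg inequality
\begin{equation}\label{P1}
\|\nabla^{j_1}h_1\,\nabla^{j_2}h_2\|\ls\|h_1\|_\infty\|\nabla^{j_1+j_2}h_2\|+\|h_2\|_\infty\|\nabla^{j_1+j_2}h_1\|,
\end{equation}
together with its analogue for three factors. The other two are as follows.

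\begin{lem}\label{prod}
Let $k\in\{0,1,2\}$.
\begin{enumerate}
\item[\rm(1)] Let $|\alpha_1|+|\alpha_2|\ge k$, and suppose that $l_i=|\alpha_i|+|\beta_i|$ satisfy $l_i\le4$ and $l_1+l_2\le5$. Then
\begin{equation}\label{P2}
\Big\|\,\|\pt^{\alpha_1}_{\beta_1}h_1\|_{L^2_v}\|\pt^{\alpha_2}_{\beta_2}h_2\|_{L^2_v}\Big\|\ls|h_1|_k|h_2|_0+|h_1|_0|h_2|_k.
\end{equation}
The same holds with the weight $\nu^{1/2}$ on either factor.
\item[\rm(2)] Let $w=w(x)\in L^6$ and $k\le|\alpha|\le4$. Then
\begin{equation}\label{P3}
\|\pt^\alpha(wh)\|\ls|\nabla w|_0\sum_{k\le j\le|\alpha|}\|\nabla^jh\|+|\nabla w|_k\sum_{j\le|\alpha|}\|\nabla^jh\|.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $|\alpha_1|\ge k$ or $|\alpha_2|\ge k$, use $H_x^{4-l_1}\cdot H_x^{4-l_2}\subset L^2_x$. Otherwise $k=2$ and $|\alpha_1|=|\alpha_2|=1$. One of the factors then has $l_i\le2$, and we bound it by $\|\cdot\|_\infty\ls\|\nabla\cdot\|_{H^1_x}\ls|h_i|_2$.

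(2) Consider a term $\pt^{\alpha_1}w\,\pt^{\alpha_2}h$. If $|\alpha_1|=4$, use $\|\nabla^4w\|\|h\|_\infty$. If $|\alpha_1|\le3$, then $\|\pt^{\alpha_1}w\|_\infty\ls|\nabla w|_{|\alpha_1|}$. This suffices when $|\alpha_1|\ge k$ or $|\alpha_2|\ge k$. In the remaining case, $k=2$ and $|\alpha_1|=|\alpha_2|=1$, use $\|\nabla w\|_3\|\nabla h\|_6$.
\end{proof}

Let $w$ be $\psi$ or $(\varrho^{\pm1}-1)/\eps$. By Moser's inequality for compositions, $|\nabla w|_k\ls|U|_k$. Hence \eqref{P3} gives
\begin{equation}\label{mult}
|wg|_k^2\ls\cE_0\cE_k,\qquad|wg|_{k,\nu}^2\ls\cS_k,\qquad\eps^2\|\pt^\alpha(w\nabla U)\|^2\ls\cS_k\quad(k\le|\alpha|\le3).
\end{equation}
In particular,
\begin{equation}\label{equiv}
|P_1f-g|_{k,\nu}^2\ls\eps^2\cS_k,\qquad|f|_k^2+|E|_k^2\sim\cE_k.
\end{equation}

\begin{lem}\label{local}
If \eqref{stand} holds at $t=0$, then \eqref{VPB} has a unique local solution with $f\in C_t(H^4_{x,v})$, $E\in C_t(H^4_x)$ and $|f|_{0,\nu}\in L^2_{t,loc}$. It can be continued as long as \eqref{stand} holds.
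\end{lem}

\begin{proof}
We apply the usual iteration \cite{Guo02,Guo12} to the pair $(\check f,E)$. It solves \eqref{check} and $\eps\pt_tE=-(I-\PP)m$, with $\phi=\Delta^{-1}\dv E$ and $f=\varrho^{-1}\check f$. In \eqref{check} keep the linear operator $\pt_t+\eps^{-1}v\cdot\nabla+E\cdot\nabla_v+\eps^{-2}\nu$ on the left. Take $E$, $m$ and all other terms from the previous iterate. Let
\[
X_j=\sup_{[0,t]}\big(|\check f^j|_0^2+|E^j|_0^2\big)+\eps^{-2}\int_0^t|\check f^j|_{0,\nu}^2ds.
\]
While $\eps^2X_j\le1$, the estimates \eqref{Gam}, \eqref{P2} and \eqref{P3} give
\[
X_{j+1}\le C\cE_0(0)+C\eps^2X_j^2+C_\eps t\,(X_j+X_{j+1}).
\]
For small $\delta_0$, the iterates are therefore bounded on an interval that depends only on $\eps$. The same computation without derivatives, with differences of $\phi$ and $\psi$ placed in $L^6$, shows that they contract in $L^2$. It also gives uniqueness. The limit satisfies $\pt_t(\dv E-n)=0$, so it solves \eqref{VPB}. Continuity in time follows from the energy estimate for the linear transport equation.
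\end{proof}

The energy identities below are justified in this class by the usual regularization. At low order, the Joule term $c_0m\cdot E$ is not controlled by the dissipation. We remove it by introducing
\[
\tilde q=q-\frac{c_0}2\eps|m|^2,\qquad\tilde f=n\chi_0+m\cdot v\chi_0+\tilde q\chi_4+g.
\]
By \eqref{P1}, $\|\nabla^j(\tilde q-q)\|\ls\delta_0^{1/2}\|\nabla^jm\|$ for $j\le4$.

\begin{lem}\label{source}
The function $\tilde f$ satisfies
\begin{equation}\label{tilde}
\pt_t\tilde f+\frac1\eps v\cdot\nabla\tilde f-\frac1\eps E\cdot v\chi_0-\frac1{\eps^2}L\tilde f=\cM+\frac1\eps P_0\big(v\cdot\nabla(g-P_1f)\big)+\frac1\eps\cR',
\end{equation}
where $\cR'=\cR-\eps E\cdot\nabla_vg\in N_0^\perp$ and
\begin{align*}
\cM&=\big(nE-\tfrac13\nabla|m|^2\big)\cdot v\chi_0+c_0m\cdot\big(\nabla(n+c_0q)+\dv(P_1f,\sA)-\eps nE\big)\chi_4,\\
\cR&=\varrho\Gamma(f,f)+\eps\varrho P_1G(P_0f)+(1-\varrho)P_1(v\cdot\nabla P_0f)-\frac{c_0\eps}2\nabla|m|^2\cdot\sB+\frac\eps2P_0(v\cdot Eg)-\frac\eps2\psi g.
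\end{align*}
For $k\in\{0,1,2\}$, $|\alpha|\ge k$ and $|\alpha|+|\beta|\le4$,
\begin{equation}\label{s1}
\|\nu^{-1/2}\pt^\alpha_\beta(\varrho\Gamma(f,f))\|^2+\|[\pt^\alpha,E]\cdot\nabla_v\pt_\beta g\|^2\ls\cS_k.
\end{equation}
If in addition $|\alpha|\le3$, then
\begin{equation}\label{s2e}
\|\nu^{-1/2}\pt^\alpha_\beta\cR\|^2+\|\nu^{-1/2}\pt^\alpha\cR'\|^2\ls\cS_k,\qquad\|\pt^\alpha\cM\|^2\ls\Xi\min\{\cE_k,\cD_k+\cS_k\}.
\end{equation}
\end{lem}

\begin{proof}
The $N_0$ component of \eqref{tilde} is \eqref{mom} with \eqref{J}, once $\eps\pt_t|m|^2=2m\cdot\eps\pt_tm$ is computed from the momentum equation. For the other component, apply $P_1$ to \eqref{VPB} and multiply by $\varrho$. By \eqref{PG}, $P_0G(P_1f)=0$. Also $\varrho P_0(v\cdot\nabla P_1f)=P_0(v\cdot\nabla g)+\frac\eps2P_0(v\cdot Eg)$. We obtain
\begin{equation}\label{geq}
\pt_tg+\frac1\eps v\cdot\nabla g+E\cdot\nabla_vg-\frac1{\eps^2}Lg=\frac1\eps\Big(P_0(v\cdot\nabla g)-P_1(v\cdot\nabla P_0\tilde f)+\cR\Big).
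\end{equation}
This proves \eqref{tilde}, and $P_0\cR'=\eps P_0G(g)=0$.

For the estimates, write
\[
\varrho\Gamma(f,f)=\varrho\Gamma(P_0f,P_0f)+2\Gamma(P_0f,g)+\varrho^{-1}\Gamma(g,g).
\]
By \eqref{P3} and $\eps^2\cE_k\cS_0\ls\cS_k$, a bound by $\cS_k$ that holds for all $k=0,1,2$ is preserved under multiplication by $\varrho^{\pm1}$. So these factors may be ignored. By \eqref{P1}, the terms quadratic in $U$, including $\nabla|m|^2$ when $|\alpha|\le3$, contribute $O(\lambda\cE_k)$. By \eqref{Gam} and \eqref{P2}, the terms $\Gamma(P_0f,g)$, $\Gamma(g,g)$, $P_0(v\cdot Eg)$, the commutator, and $\pt^\alpha(E\cdot\nabla_vg)$ for $|\alpha|\le3$ contribute
\[
O\big(\cE_k|g|_{0,\nu}^2+\cE_0|g|_{k,\nu}^2\big)=O(\cS_k).
\]
The terms with $1-\varrho$ and $\psi$ are covered by \eqref{mult}.

Finally, since $n=\dv E$, every term of $\cM$ has the form $U\,\nabla(U,P_1f)$ or $\eps UU\nabla U$. We have $\|P_1f\|_\infty^2\ls\eps^2\cD_0$, so \eqref{P1} gives $\|\pt^\alpha\cM\|^2\ls\Xi\,\|\nabla^{|\alpha|+1}(U,P_1f)\|^2$. We conclude by \eqref{equiv}.
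\end{proof}

Let $\cK_k$ be the part of $|g|_{k,\nu}^2$ with $|\alpha|\le3$, so that $|g|_{k,\nu}^2\le\cK_k+\eps^2\cD_2$.

\begin{lem}\label{energy}
For $k=0,1,2$ there are functionals $\cF_k\sim\cE_k$, and $\cG_k$ equivalent to the part of $|g|_k^2$ with $|\alpha|\le3$, such that
\begin{gather}
\Dt\cG_k+\frac c{\eps^2}\cK_k\ls|U|_{k+1}^2+|g|_{k,\nu}^2+\cS_k,\label{micro}\\
\Dt\cF_0+c\cD_0\ls\lambda\cF_0,\qquad\Dt\cF_k+c\cD_k\ls\Xi\cF_k\quad(k=1,2).\label{En}
\end{gather}
The constants depend only on the collision kernel.
\end{lem}

\begin{proof}
\emph{Step 1: microscopic part.} Apply $\pt^\alpha_\beta$ to \eqref{geq}, with $k\le|\alpha|\le3$ and $|\alpha|+|\beta|\le4$, and test with $\pt^\alpha_\beta g$. The transport operators are skew-symmetric. By Lemma \ref{source}, the commutators and the right side together have the form $\eps^{-1}h$, with
\[
\|\nu^{-1/2}h\|^2\ls|U|_{k+1}^2+|g|_k^2+\cS_k.
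\]
Use \eqref{coer} and Young's inequality, and sum with weights that decrease sufficiently fast in $|\beta|$. This gives \eqref{micro}.

\emph{Step 2: $x$-derivatives of order $k\le|\alpha|\le3$.} Test $\pt^\alpha$\eqref{tilde} with $\pt^\alpha\tilde f$, and use $\eps\pt_tE=-(I-\PP)m$. In the term containing $g-P_1f$, integrate by parts in $x$. By \eqref{equiv} and \eqref{s2e},
\begin{equation}\label{e1}
\frac12\Dt\big(\|\pt^\alpha\tilde f\|^2+\|\pt^\alpha E\|^2\big)+\frac\mu{\eps^2}\|\pt^\alpha g\|_\nu^2\ls(\cS_k\cD_k)^{1/2}+\cS_k.
\end{equation}

\emph{Step 3: $x$-derivatives of order $|\alpha|=4$.} Test $\pt^\alpha$\eqref{check} with $\pt^\alpha\check f$. Let $\ell=\|U\|_\infty+\|\phi\|_\infty+\|\psi\|_\infty$. Since $\|\nabla^4\psi\|+\eps^{-1}\|\nabla^4\varrho\|\ls\|\nabla^3U\|$, \eqref{P1} gives
\[
\eps^{-1}\|\nabla^4((\varrho-1)U)\|+\|\nabla^4(\psi\varrho U)\|+\|[\pt^\alpha,E](\varrho U)\|\ls\ell\,|U|_3.
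\]
Hence $\|\pt^\alpha\check f\|^2+|U|_3^2\ls\min\{\cE_k,\cD_k\}$, and the field term is
\[
-\frac1\eps\int\pt^\alpha(\varrho E)\cdot\pt^\alpha(\varrho m)\,dx=\frac12\Dt\|\pt^\alpha E\|^2+O(\ell\,|U|_3^2).
\]
The terms with $\varrho\Gamma$, $[\pt^\alpha,E]\cdot\nabla_vg$ and $\psi g$ are controlled by \eqref{s1} and \eqref{mult}. Therefore
\begin{equation}\label{e2}
\frac12\Dt\big(\|\pt^\alpha\check f\|^2+\|\pt^\alpha E\|^2\big)+\frac\mu{\eps^2}\|\pt^\alpha g\|_\nu^2\ls(\cS_k\cD_k)^{1/2}+\ell\min\{\cE_k,\cD_k\}.
\end{equation}
For every $\delta>0$ we have $\ell\le\delta+C_\delta\lambda$. So the right sides of \eqref{e1} and \eqref{e2} are at most $\delta\cD_k+C_\delta\cS_k$.

\emph{Step 4: macroscopic dissipation.} Put $g_\sA=(g,\sA)$, $g_\sB=(g,\sB)$ and $\Sigma(m)=\nabla m+\nabla m^T-\frac23(\dv m)I$. The moments of \eqref{tilde} are $\eps\pt_tn+\dv m=0$ and
\begin{align*}
\eps\pt_tg_\sA+\Sigma(m)&=r_1,&\eps\pt_tm+\nabla(n+c_0\tilde q)-E&=r_3,\\
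\eps\pt_tg_\sB+\tfrac53\nabla\tilde q&=r_2,&\eps\pt_t\tilde q+c_0\dv m&=r_4.
\end{align*}
For $k\le|\alpha|\le3$, \eqref{equiv} and \eqref{s2e} give
\[
\|\pt^\alpha r_i\|^2\ls\mathcal J:=\eps^{-2}\sum_{k\le|\alpha'|\le4}\|\pt^{\alpha'}g\|^2+\cS_k.
\]
As in \cite{Guo06,DS}, consider
\[
\mathcal I_\alpha=\eps\int\big(\pt^\alpha g_\sA:\nabla\pt^\alpha m+\pt^\alpha g_\sB\cdot\nabla\pt^\alpha\tilde q+\delta_1\pt^\alpha m\cdot\nabla\pt^\alpha n\big)dx.
\]
In $\Dt\mathcal I_\alpha$, integrate by parts in the terms $\nabla\pt_t(n,m,\tilde q)$, except for the term $\pt^\alpha g_\sA:\nabla\pt^\alpha E$, which we keep as it is. We use
\[
\int\Sigma(m):\nabla m\,dx\ge\|\nabla m\|^2,\qquad\int E\cdot\nabla n\,dx=-\|n\|^2=-\|\nabla E\|^2,
\]
and the same relations for $\pt^\alpha m$ and $\pt^\alpha E$. For a small fixed $\delta_1$, Young's inequality yields
\begin{equation}\label{e3}
\Dt\mathcal I_\alpha+c\|\nabla\pt^\alpha U\|^2\ls\mathcal J,\qquad|\mathcal I_\alpha|\ls\eps\cE_k.
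\end{equation}

\emph{Step 5: conclusion.} Add \eqref{e1}, \eqref{e2}, $\delta_2\times$\eqref{e3} and $\delta_3\times$\eqref{micro}, with $\delta\ll\delta_3\ll\delta_2\ll1$. For small $\delta_0$, the resulting functional $\cF_k$ is equivalent to $\cE_k$, and $\Dt\cF_k+c\cD_k\ls\cS_k$. By \eqref{stand}, the term $\eps^2\cE_0\cD_k$ is absorbed on the left. For $k=0$ this also absorbs $\eps^2\cD_0\cE_0$. This proves \eqref{En}.
\end{proof}

\begin{lem}\label{decay}
Let $f_0\in H^4_{x,v}\cap L^2_v(L^1_x)$. Suppose that \eqref{stand} holds on $[0,T_1)$ and that $\int_0^{T_1}\lambda\,dt\le A_0$. Then there is $d>0$ such that, for small $\eps$ and $0\le t<T_1$,
\begin{gather}
\cE_k(t)+\int_t^{T_1}\cD_k\,ds\ls\la t^{-\frac12-k},\qquad k=0,1,2,\label{dec}\\
[P_1f]_3\ls\eps+\|P_1f_0\|_{H^4_{x,v}}e^{-dt/\eps^2}\ls\vartheta(t).\label{decg}
\end{gather}
The constants and the required smallness of $\eps$ depend only on $A_0$, the norm of $f_0$ and the kernel.
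\end{lem}

\begin{proof}
Since $n_0\in L^1\cap H^4$, we have $\cE_0(0)\ls1$. Gronwall's inequality in \eqref{En}, first for $k=0$ and then for $k=1,2$, gives
\begin{equation}\label{mono}
\cE_k(t)+\int_s^t\cD_k\ls\cE_k(s)\ls1,\qquad0\le s\le t<T_1.
\end{equation}

\emph{Step 1: low frequencies.} For $0<r\le1$, let $\Pi_r$ be the Fourier projection onto $|\xi|\le r$. Then $\|\Pi_rh\|\ls r^{3/2}\|h\|_1$ and $\|\Pi_rh\|\ls r^{1/2}\|h\|_{3/2}$. Also $\|\varrho-1\|_6\ls\eps$ and $\|\psi\|_6\ls1$. We have $\|\cM\|_1+\eps^{-1}\|g-P_1f\|_{3/2}\ls\cD_0^{1/2}$. In $\nu^{-1/2}\cR'$, the terms with $1-\varrho$ and $\psi$ are $O(\cD_0^{1/2})$ in $L^{3/2}$, and the others are $O(1+\cD_0^{1/2})$ in $L^1$. Let $Y_r^2=\|\Pi_r\tilde f\|^2+\|\Pi_rE\|^2$. Testing \eqref{tilde} with $\Pi_r\tilde f$, we find
\[
\Dt Y_r^2\ls r^{3/2}\cD_0^{1/2}Y_r+r^3+r\cD_0.
\]
The assumption $f_0\in L^2_v(L^1_x)$ gives $Y_r(0)^2\ls r$. By \eqref{mono}, $\int_0^t\cD_0^{1/2}\ls t^{1/2}$. Hence $Y_r(t)^2\ls r+r^3t$. Since $\|\Pi_r(\tilde q-q)\|^2\ls r^3$, we obtain $\|\Pi_rU(t)\|^2\ls r+r^3t$.

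\emph{Step 2: proof of \eqref{dec}.} We have $\cD_0\ge cr^2\cF_0-r^2\|\Pi_rU\|^2$. Take $r^2=N/(N+t)$ with a large fixed $N$. Then \eqref{En} and Step 1 give
\[
\Dt\big((N+t)\cF_0\big)\ls\lambda\,(N+t)\cF_0+\la t^{-1/2}.
\]
Thus $\cE_0\ls\la t^{-1/2}$. For $k=0,1$ we have $\cE_{k+1}\ls\cD_k$, so \eqref{mono} implies
\[
t\,\cE_{k+1}(t)\ls\int_{t/2}^t\cE_{k+1}\ls\int_{t/2}^t\cD_k\ls\cE_k(t/2).
\]
Together with \eqref{mono}, this proves \eqref{dec}.

\emph{Step 3: proof of \eqref{decg}.} By \eqref{dec}, $\|U\|_\infty^2\ls\|\nabla U\|\|\nabla^2U\|\ls\la t^{-2}$. By \eqref{pot}, $\lambda\ls\la t^{-2}$. Hence the right side of \eqref{micro} is bounded by a constant times
\[
\la t^{-3/2}+\cK_0+\eps^2\cD_2\quad(k=0),\qquad\la t^{-5/2}+\cK_1+\la t^{-1}\cK_0+\eps^2\cD_2\quad(k=1).
\]
Let $\cG=\cG_1+\la t^{-1}\cG_0$. For small $\eps$ the terms $\cK_k$ are absorbed, and for some $d>0$,
\[
\Dt\cG+\frac{4d}{\eps^2}\cG\ls\la t^{-5/2}+\eps^2\cD_2.
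\]
Integrate, and split the time integral at $t/2$. Since $\int_0^{t/2}\cD_2\ls1$ and $\int_{t/2}^t\cD_2\ls\la t^{-5/2}$, we get
\[
[g]_3^2\ls\la t^{5/2}\cG(t)\ls\eps^2+\|P_1f_0\|^2_{H^4_{x,v}}e^{-2dt/\eps^2}.
\]
Finally, \eqref{P3} with $k=0,1$ and \eqref{dec} give $[P_1f]_3\ls[g]_3$.
\end{proof}

\section{Fluid approximation of the solution}\label{s4}

In this section the assumptions of Lemma \ref{decay} are in force. We say that $w$ is of \emph{fluid type} if $\la t^{1/4}\|w\|+[\nabla w]_2\ls1$. By \eqref{dec}, this applies to $f$, to $\nabla_vf$, and to $aU$ for every multiplier $a$. Such a function satisfies
\[
\|w\|_\infty\ls\la t^{-1},\qquad\|w\|_3\ls\la t^{-1/2},\qquad\|w\|_{H^3_x}\ls\la t^{-1/4}.
\]
If $w_1,w_2$ are of fluid type and $[h]_2\ls\vartheta$, then \eqref{P1} and H\"older's inequality give
\[
\|w_1w_2\|_{H^3_x}\ls\la t^{-5/4},\quad\|w_1w_2\|_{6/5}\ls\la t^{-3/4},\quad\|w_1h\|_{H^2_x}+\|w_1h\|_{6/5}\ls\vartheta\la t^{-5/4}.
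\]
Since $\|\Lambda^{-1}\cdot\|\ls\|\cdot\|_{6/5}$, it follows that
\begin{equation}\label{alg}
[w_1w_2]_3+[\Lambda^{-1}(w_1w_2)]_3\ls1,\qquad[w_1h]_2+[\Lambda^{-1}(w_1h)]_2\ls\vartheta.
\end{equation}
In particular, \eqref{J}, \eqref{decg} and \eqref{dec} yield
\begin{equation}\label{Jb}
[J_1]_2+[J_2]_2+[J_z]_2\ls\vartheta,\qquad[\nabla U]_3\ls1.
\end{equation}

\begin{lem}\label{CE}
The relations \eqref{H} hold with
\begin{align*}
H_1&=\dv(E\otimes E-m\otimes m)+\nabla\big(\tfrac13|m|^2-\tfrac12|E|^2\big)+R_1,\\
H_2&=c_0m\cdot E-\tfrac53\dv(qm)+R_2,
\end{align*}
where $R_1$ and $R_2$ are $\zeta$-negligible for both values of $\zeta$. Moreover, $\Lambda^2z_1$ is $0$-negligible, and $\Lambda^2z^*$ and $\Lambda^2\sigma$ are $(i\eta/\eps)$-negligible.
\end{lem}

\begin{proof}
Let $\mathsf C$ be $\sA$ or $\sB$, and let $\tilde{\mathsf C}=L^{-1}\mathsf C$. Testing \eqref{VPB} with $\eps\tilde{\mathsf C}$ gives
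\[
\frac1\eps(P_1f,\mathsf C)=(v\cdot\nabla P_0f,\tilde{\mathsf C})-(\Gamma(P_0f,P_0f),\tilde{\mathsf C})+\eps\pt_ty+r,
\]
where $y=(P_1f,\tilde{\mathsf C})$ and
\[
r=\big(v\cdot\nabla P_1f-\eps G(f)-\Gamma(f+P_0f,P_1f),\ \tilde{\mathsf C}\big).
\]
We have $P_1(v\cdot\nabla P_0f)=\sA:\nabla m+\sB\cdot\nabla q$. By isotropy, the first term on the right equals $-\kappa_0\Sigma(m)$ for $\mathsf C=\sA$ and $-\kappa_1\nabla q$ for $\mathsf C=\sB$. For $h\in N_0$ one has $\Gamma(h,h)=-\frac12L(h^2/\chi_0)$; see \cite{BGL}. The second term is therefore $\frac12((P_0f)^2/\chi_0,\mathsf C)$, which equals $m\otimes m-\frac13|m|^2I$ and $\frac53qm$ respectively. Inserting this in \eqref{J} gives the stated formulas, with $R_i=-\dv(r+\eps\pt_ty)$.

By \eqref{decg}, \eqref{alg} and \eqref{Gam} with $k=1$, we have $[r]_2+[y]_3\ls\vartheta$. Write $\eps\pt_ty=\eps(\pt_t-\zeta)y+\eps\zeta y$, and note that $[\eps\zeta y]_2\ls[y]_3$. Hence $R_1$ and $R_2$ are negligible.

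For the last assertion, \eqref{crude} gives
\begin{gather*}
\eta z_1=\eps\pt_tz_2-\operatorname{Im}J_z,\\
-2i\eta z^*=\eps(\pt_t-i\eta/\eps)z^*-J_z^*,\qquad-i\eta\sigma=\eps(\pt_t-i\eta/\eps)\sigma-J_2.
\end{gather*}
Apply $\Lambda^2\eta^{-1}$ to these identities. Since $\Lambda\eta^{-1}$ is a multiplier, the claim follows from \eqref{Jb}.
\end{proof}

\begin{lem}\label{fast}
The fast part satisfies $\|W-W^{osc}\|_\infty\ls\eps\la t^{-1}$. Consequently,
\begin{equation}\label{Wb}
\|W\|_\infty\ls\la{t/\eps}^{-3/4},\qquad\|W\|_6\ls\la{t/\eps}^{-2/3},\qquad\|W\|_\infty\ls\eps/t\ \text{ for }t\ge\tfrac12.
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{CE}, the right side of \eqref{zeq} is an $(i\eta/\eps)$-negligible term plus a multiplier applied to $\nabla(U\otimes U)$. The Joule term has this form too, because it carries the factor $\Lambda\eta^{-1}$. By \eqref{dec},
\[
\|\nabla(U\otimes U)\|_{W^{3,1}}+\|\nabla(U\otimes U)\|_{H^2}\ls\|U\|_{H^4}\|\nabla U\|_{H^3}\ls\la t^{-1}.
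\]
Duhamel's formula, Lemma \ref{negl} and \eqref{all} give, for every multiplier $a$,
\[
\|a(z-z^{osc})\|_\infty\ls\eps\la t^{-1}+\int_0^t\Big(1+\frac{t-s}\eps\Big)^{-3/2}\la s^{-1}ds.
\]
The integral over $[t/2,t]$ is $O(\eps\la t^{-1})$. The integral over $[0,t/2]$ is $O(\la{t/\eps}^{-3/2}\ln\la t)$, which is also $O(\eps\la t^{-1})$. This proves the first claim. Now \eqref{Wb} follows from Lemma \ref{wave}, the bound $\|W-W^{osc}\|\ls1$, and $\eps\la t^{-1}\le\la{t/\eps}^{-1}$.
\end{proof}

\begin{lem}\label{slow}
The slow part satisfies
\[
\Big\|V(t)-e^{-t\cB}V(0)-\int_0^te^{-(t-s)\cB}\DD\cN(V(s))\,ds\Big\|_\infty\ls\eps\la t^{-1}.
\]
\end{lem}

\begin{proof}
We use \eqref{Veq} and Lemma \ref{CE}, and insert $U=S+W$ in the quadratic terms. The gradient in $H_1$ is annihilated by $\PP$. Since $\dv m^s=0$ and $m^w=-\eps\pt_tE$, the Joule term is
\[
m\cdot E=\dv(\phi^sm^s)+m^s\cdot E^w-\frac\eps2\pt_t|E|^2.
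\]
Thus the right side of \eqref{Veq} is the sum of $\DD\cN(V)$, of $0$-negligible terms, and of terms of the following three kinds:
\begin{enumerate}
\item[(a)] $\eps\pt_t|E|^2$;
\item[(b)] $S_jW_l$, and multipliers applied to $\nabla(S_jW_l)$, where $S_j$ and $W_l$ are components of $S$ and $W$;
\item[(c)] $\DD$ applied to a constant linear combination of the entries of $W\otimes W$.
\end{enumerate}

The term (a) is $0$-negligible by \eqref{alg}, with $Y=\Lambda^{-1}|E|^2$.

For (b), \eqref{crude} gives $z=(i\eta)^{-1}(\eps\pt_tz-J_z)$. Hence $W_l=\eps\pt_tW'+J'$, where $W'$ is a multiplier applied to $U$ and $J'$ is a multiplier applied to $(J_1,J_2)$. Likewise $\eps\pt_tS_j=J''$ is a multiplier applied to $(J_1,J_2)$. Therefore
\[
S_jW_l=\eps\pt_t(S_jW')+\big(S_jJ'-J''W'\big).
\]
By \eqref{alg} and \eqref{Jb}, both $S_jW_l$ and its gradient are $0$-negligible. Lemma \ref{negl} now handles all terms except (c).

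It remains to bound $I(t)=\int_0^t\|e^{-(t-s)\cB}\DD(W\otimes W)\|_\infty ds$. By Bernstein's inequality and \eqref{P1},
\[
\sum_j2^j\|\dot\Delta_j(W\otimes W)\|_\infty\ls\sum_j2^j\min\big\{\|W\|_\infty^2,\ 2^{-5j/2}\|W\|_\infty\|W\|_{H^4}\big\}\ls\|W\|_\infty^{8/5}\|W\|_{H^4}^{2/5}.
\]
For $t\le1$, \eqref{heat} and \eqref{Wb} thus give $I(t)\ls\int_0^t\la{s/\eps}^{-6/5}ds\ls\eps$. For $t\ge1$, use \eqref{heat} with $r=3$ on $[0,t/2]$ and with $r=\infty$ on $[t/2,t]$. By \eqref{Wb},
\[
I(t)\ls t^{-1}\int_0^{t/2}\la{s/\eps}^{-4/3}ds+\frac{\eps^2}{t^2}\int_{t/2}^t(t-s)^{-1/2}ds\ls\frac\eps t.\qedhere
\]
\end{proof}

\section{Diffusion limit}\label{s5}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Put $X(t)=\la t\|V(t)-\bar V(t)\|_\infty$, so that $X(0)=0$. Let $T_\eps$ be the supremum of the times $T_1\le T$ such that the solution exists on $[0,T_1)$ and satisfies there
\begin{equation}\label{boot}
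\cE_0(t)\le\eps^{-1/4},\qquad\int_0^t\|U-\bar U\|_\infty^2ds\le\eps^{1/2},\qquad X(t)\le1.
\end{equation}
For small $\eps$, Lemma \ref{local} gives $T_\eps>0$, and \eqref{boot} implies \eqref{stand}.

\emph{Step 1: the bound on $\int\lambda$.} We have $\psi=-\Delta^{-1}\dv(m-\bar m)$ and $\phi=\bar\phi+\Delta^{-1}\dv(E-\nabla\bar\phi)$. By \eqref{pot},
\[
\lambda\ls\big(1+\|\bar U\|^4\big)\|\bar U\|_\infty^2+\big(1+\|U-\bar U\|^4\big)\|U-\bar U\|_\infty^2.
\]
By \eqref{boot}, $\|U-\bar U\|^4\ls\eps^{-1/2}$. Lemma \ref{limit} and \eqref{boot} then give $\int_0^{T_\eps}\lambda\,dt\le A_0$, with $A_0$ independent of $\eps$. So Lemma \ref{decay} and the results of Section \ref{s4} hold on $[0,T_\eps)$, with constants independent of $\eps$.

\emph{Step 2: stability of the slow part.} Since $V$ is of fluid type and $X\le1$, we have $\|V\|_\infty+\|\bar V\|_\infty\ls\la t^{-1}$. Also $\|V\|+\|\bar V\|\ls1$. For $r\in\{2,\infty\}$,
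\[
\|\cN(V)-\cN(\bar V)\|_r\ls\big(\|V\|_r+\|\bar V\|_r\big)\|V-\bar V\|_\infty.
\]
Subtract the Duhamel formula for \eqref{Vbar} from that of Lemma \ref{slow}, and apply \eqref{heat}. We obtain
\[
X(t)\le C\eps+C\int_0^tk(t,s)X(s)\,ds,\qquad k(t,s)=\frac{\la t}{\la s}\min\big\{(t-s)^{-1/2}\la s^{-1},\ (t-s)^{-5/4}\big\}.
\]
Splitting at $t/2$ shows that $\int_0^tk(t,s)\,ds\ls t^{-1/4}\ln(2+t)$ for $t\ge1$. Fix $t_1$, independent of $\eps$, such that $C\int_0^tk(t,s)\,ds\le\frac12$ for $t\ge t_1$. For $t\le t_1$ we have $k\le\la{t_1}(t-s)^{-1/2}$, and the singular Gronwall inequality gives $X\ls\eps$. For $t\ge t_1$ we have $X(t)\le C\eps+\frac12\sup_{s\le t}X(s)$. Hence $X\ls\eps$ on $[0,T_\eps)$.

\emph{Step 3: conclusion.} Since $\|S-\bar U\|_\infty\ls\|V-\bar V\|_\infty$, Step 2 and Lemma \ref{fast} give
\begin{equation}\label{final}
\|U-\bar U-W^{osc}\|_\infty\ls\eps\la t^{-1}.
\end{equation}
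By Lemma \ref{wave}, $\|U-\bar U\|_\infty\ls\la{t/\eps}^{-3/4}$. We have therefore shown that on $[0,T_\eps)$,
\[
\cE_0\le C,\qquad\int_0^t\|U-\bar U\|_\infty^2ds\le C\eps,\qquad X\le C\eps.
\]
For small $\eps$, each bound in \eqref{boot} is strictly improved. By continuity and Lemma \ref{local}, $T_\eps=T$. The estimate \eqref{main0} follows from \eqref{dec} and \eqref{equiv}. Finally, $\|P_1f\|_\infty\ls\la t^{-5/4}[P_1f]_3$, so \eqref{decg} and \eqref{final} give \eqref{main1}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
We have $\|u^{osc}_\eps\|_{L^\infty_P}\sim\|W^{osc}\|_\infty$, $e^{-dt/\eps^2}\ls\la{t/\eps}^{-3/2}$ and $\eps\la t^{-1}\le\la{t/\eps}^{-1}$. Thus (1)--(3) follow from \eqref{main1} and Lemma \ref{wave}. In case (4), both $u^{osc}_\eps$ and $P_1f_0$ vanish.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
In both parts we use $\|U-\bar U\|_\infty\ls e_\eps(t)$.

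(1) Fix a nonzero function $\varphi\in C_c^\infty(\R^3\setminus\{0\})$ with $\varphi\ge0$. For $R_0\ge1$, set
\[
R=R_0\la{t/\eps}^{1/2},\qquad I=\int\varphi(R\xi)\hat z(t,\xi)\,d\xi.
\]
The fast variable of $\bar U$ is zero, so $z=a(U-\bar U)$ for a multiplier $a$. The kernel of $\varphi(RD)a$ is bounded in $L^1$ uniformly in $R$. Hence $|I|\ls e_\eps(t)$.

By \eqref{crude}, $z(t)=e^{it\eta/\eps}z_0+\eps^{-1}\int_0^te^{i(t-s)\eta/\eps}J_z\,ds$. In \eqref{J} we have $nE=\dv(E\otimes E)-\frac12\nabla|E|^2$, and $J_2$ enters $J_z$ with the factor $\Lambda\eta^{-1}$. Therefore
\[
\eps^{-1}|\hat J_z(s,\xi)|\ls|\xi|\Big(\|U(s)\|^2+\eps^{-1}\|\widehat{P_1f}(s,\xi)\|_{L^2_v}\Big).
\]
By \eqref{dec}, \eqref{decg} and $t\le\eps R^2$, the time integral contributes to $I$ at most a constant times
\[
\int_0^t\Big(R^{-4}\la s^{-1/2}+R^{-5/2}\eps^{-1}\vartheta(s)\la s^{-3/4}\Big)ds\ls R^{-4}t^{1/2}+R^{-5/2}(t^{1/4}+\eps)\ls\eps^{1/4}R^{-2}.
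\]
By \eqref{z0}, $|\xi|\hat z_0(\xi)\to\hat n_0(0)\neq0$ as $\xi\to0$. On the support of $\varphi(R\,\cdot)$ we have $t(\eta-1)/\eps\ls R_0^{-2}$. Hence, uniformly in $t$ and $\eps$,
\[
R^2e^{-it/\eps}\int\varphi(R\xi)e^{it\eta/\eps}\hat z_0\,d\xi\longrightarrow\hat n_0(0)\int\frac{\varphi(\xi)}{|\xi|}\,d\xi\ne0\qquad\text{as }R_0\to\infty.
\]
Fix $R_0$ large, and then take $\eps$ small. We get $|I|\ge cR^{-2}$, which proves (1).

(2) Choose $\varphi$ with $\hat\varphi\in C_c^\infty(\R^3\setminus\{0\})$ and $\int z_0\overline\varphi\,dx\ne0$. Put $\varphi_t=e^{(i\eta/\eps+b_1)t}\varphi$. Then $\int z^{osc}(t)\overline{\varphi_t}\,dx=\int z_0\overline\varphi\,dx$. We have $z^{osc}=aW^{osc}$ for a multiplier $a$. For $t\le1$, the inequality $\|h\|_1\ls\|\hat h\|^{1/4}\|\nabla_\xi^2\hat h\|^{3/4}$ gives $\|a^*\varphi_t\|_1\ls\la{t/\eps}^{3/2}$. Thus $\|W^{osc}(t)\|_\infty\ge c\la{t/\eps}^{-3/2}$, and (2) follows from \eqref{final}.
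\end{proof}

\end{document}
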